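\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{st}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{exam}{Examples}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\rmap}{\longrightarrow}
\newcommand{\pf}{{\it Proof:} }
\newcommand{\qed}{\ $\Box$\medskip}

\begin{document}

\title{\bf Formal foliations, integration of Gelfand--Fuks classes, and non-residual characteristic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every class in $H^*(W_{q+1})$ with non-zero restriction to $W_q$ is non-zero on a smooth formal foliation of a sphere. This settles, in all degrees, one part of the non-triviality problem for characteristic classes of $W_q$-structures.\\
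The first section contains the statement and the algebra behind it. The second gives a criterion for summing infinite chains.\\
In the third section we study the obstruction to making an almost flat connection flat, when one formal transverse direction is available. In the fourth we integrate Lie algebra cycles to almost flat cycles.\\
The last section combines these results and gives applications to the Vey basis.
\end{abstract}

\tableofcontents

\section*{Introduction}

The Van Est theorem, extended to Lie groupoids by Crainic \cite{Cr}, compares infinitesimal cohomology with differentiable cohomology, and explains where secondary characteristic classes live. It does not say whether a given class is ever non-zero on a manifold. The main instance of this question concerns the Lie algebra $W_q$ of formal vector fields on $\R^q$, which is the infinitesimal counterpart of Haefliger's groupoid \cite{Ha}. Its cohomology gives the characteristic classes of foliations of codimension $q$ with framed normal bundle \cite{BR,BH}. These classes are defined more generally for {\it formal foliations}, or $W_q$-structures, which are the smooth flat $W_q$-valued $1$-forms \cite{BR,F2}.

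In 1977 Fuks announced that all the classes are non-trivial \cite{F1}. It is not known whether his sketch can be completed; see Hurder's survey \cite{Hu2}. The known cases come from locally homogeneous foliations \cite{Ba,KT}, from residues \cite{He2}, and from the homotopy methods of Hurder \cite{Hu1,Hu3}, who produced rigid classes out of Pontrjagin classes. Each method reaches particular families of monomials $h_Ic_J$. We know of no published result for formal foliations which goes beyond these examples. The purpose of this paper is to give a method which does not depend on the shape of the monomial.\medskip

{\it Independence:} Our main result (Theorem \ref{main}) says that a class of $W_{q+1}$ which vanishes on all formal foliations must restrict to zero on $W_q$. Hence, in codimension $q$, all the Vey classes $h_Ic_J$ with $|J|<q$ and $q\notin I$ are linearly independent on formal foliations of spheres (Corollary \ref{indep}). They include many rigid classes, and their degrees go up to $q^2-2$.

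This falls short of the full problem in two ways. The structures we construct are formal, and we do not show that they come from genuine foliations. Also, we do not reach the residual classes ($|J|=q$), nor the classes containing $h_q$. Remark \ref{limits} explains both restrictions.\medskip

{\it Almost flat cycles:} Nilpotent Lie algebras can always be integrated, together with their homology \cite{No}. Applying this to nilpotent approximations of $W_q$, we turn a Lie algebra cycle into a sequence of mutually homologous cycles carrying connections. Their curvature decays faster than any power of their complexity (Theorem \ref{cycles}).\medskip

{\it One formal direction:} The obstructions to making these connections flat lie in the homotopy groups of a space of very small flat connections. With one more formal variable, this space becomes simply connected, its homotopy groups admit infinite sums, and changes of coordinates act trivially on them (Theorem \ref{fibration}). For the last property we repeat a small piece many times and move all the copies by one small step. The idea is taken from Mather's work on commutators \cite{Ma}.\medskip

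{\it Summation:} Infinitely many obstructions then have to be added up coherently. Proposition \ref{sum} does this. Its statement and its proof are modelled on the light solid abelian groups of Clausen and Scholze \cite{RC}, although no result of that theory is used.

\section{Formal foliations and their characteristic classes}

In this section we state the main theorem and recall a chain model for rational homotopy groups.

\subsection{The classes}

A {\it formal foliation} of codimension $q$ on a manifold $M$ is a $W_q$-valued $1$-form $\theta$, with smooth Taylor coefficients, such that $d\theta+\frac12[\theta,\theta]=0$. It induces a map of DG algebras $\theta^*:C^*(W_q)\to\Omega^*(M)$ on continuous cochains.

By the Gelfand--Fuks theorem, there is a quasi-isomorphism of DG algebras
\[ \Lambda(h_1,\ldots,h_q)\otimes \R[c_1,\ldots,c_q]/(\text{weight}>q)\rmap C^*(W_q), \]
whose image has weight zero for the Euler field. Here $c_i$ has weight $i$ and degree $2i$, and $dh_i=c_i$. The cohomology in positive degrees has the {\it Vey basis}
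\[ h_Ic_J,\qquad I=(i_1<i_2<\ldots),\quad J=(j_1\le j_2\le\ldots),\quad i_1\le j_1,\quad |J|\le q<i_1+|J|, \]
where $|J|=\sum j_l$. These monomials are closed, and the product of any two of them is zero already as a cochain. For all this see \cite{F2,Go}.

\begin{st}\label{main}
Let $\omega\in C^r(W_{q+1})$, $r>0$, be a cocycle whose restriction to $W_q$ is not exact. Then there is a compactly supported formal foliation $\theta$ of codimension $q+1$ on $\R^r$ such that $\int_{\R^r}\theta^*\omega\neq0$.
\end{st}

We fix $q$, $\omega$ and $r$ from now on. Note that $r\ge 3$.

\subsection{Formal families}

Let $\vv$ be the Lie algebra of smooth vector fields on $\R^q$, with the topology of $C^\infty$ convergence on compact sets. A {\it formal family} on $M$ is a pair $(f,A)$, with $f\in C^\infty(M)$ and $A=\sum_{i\ge0}A_iz^i$, $A_i\in\Omega^1(M;\vv)$, such that
\begin{equation}\label{family}
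dA+\tfrac12[A,A]=df\wedge\partial_zA .
\end{equation}
The Taylor expansion of $A-df\,\partial_z$ at the origin of $\R^q$ is then a formal foliation of codimension $q+1$. All our examples are of this kind.

If $\alpha(\zeta)$, $\zeta\in\R$, is a smooth family of flat $\vv$-valued forms and $f$ is any function, then $f$ and the Taylor series $A=\alpha(f+z)$ satisfy (\ref{family}). Smooth maps $g:M\to \mathrm{Diff}(\R^q)$ act on formal families by the gauge transformations $g\cdot A=g_*A+dg\circ g^{-1}$.

\subsection{A complex for rational homotopy}\label{Lsec}

Put $k=r+2$. For a pointed simplicial set $X$, consider the integral chain complexes $C(X^j)$, $1\le j\le k$. Let $\delta:C(X^j)\to C(X^{j+1})$ be the cobar differential, i.e.\ the alternating sum of the maps which insert the base point at one end or double one coordinate. Let $\epsilon_j$ be the product of the first Eulerian idempotent with $\prod_i(1-b_i)$, where $b_i$ replaces the $i$-th coordinate by the base point. Then $\epsilon_j$ is idempotent and $\delta\epsilon_j=\epsilon_{j+1}\delta\epsilon_j$ \cite[4.5, 6.4]{Lo}.

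We denote by $LX$ the total complex of
\[ \epsilon_1C(X)_\Q\rmap\epsilon_2C(X^2)_\Q\rmap\ldots\rmap\epsilon_kC(X^k)_\Q , \]
with the $j$-th column shifted down by $j-1$. The homology of this column is $\epsilon_j\tilde H_*(X;\Q)^{\otimes j}$. In particular $L(\pt)=0$, and $L$ preserves rational homology equivalences. A cocycle on $X$ which vanishes on the base point is evaluated on $LX$ through the first column.

We also need an integral version. Choose an integer $D$ clearing the denominators of the $\epsilon_j$. Let $\tilde LX$ be the total complex of the $C(X^j)$, with horizontal differential $D\delta\epsilon_j$. The maps $D^{1-j}\epsilon_j$ define a chain map $\tilde LX\to LX$. Since only diagonals, projections and permutations are involved, the same formulas define $L\mathfrak h$ and $\tilde L\mathfrak h$ for a Lie algebra $\mathfrak h$, using the Chevalley--Eilenberg complexes $\Lambda^*(\mathfrak h^j)$.

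\begin{lem}\label{Lie}
Let $F\to Y\to B$ be a pointed fibre bundle of connected simplicial sets. Assume that $F$ is simply connected, and that $\pi_1B$ is perfect and acts trivially on $\pi_*F$. Then, for $i\le r$, there are natural isomorphisms
\[ \pi_iF\otimes\Q\cong H_i(LF)\cong H_i\big(\ker(LY\to LB)\big). \]
Projection to the first column of $LF$ corresponds to the Hurewicz map.
\end{lem}

\pf For $i\ge2$, the first column gives $H_i(LS^i)=\Q$. This defines natural homomorphisms $\pi_iX\to H_i(LX)$ lifting the Hurewicz map, and similarly for pairs.

Let $X$ be a finite simply connected complex, with Sullivan algebra $A(X)$. The K\"unneth maps $A(X)^{\otimes j}\to A(X^j)$ commute with all the structure maps. So the dual of $LX$ is quasi-isomorphic to the first $k$ columns of the Harrison complex of $A(X)$. The Harrison complex computes the dual of $\pi_*X\otimes\Q$, naturally in $X$ \cite{SS,SW}, and the omitted columns contribute only in degrees $\geq k+2$. Hence $\pi_iX\otimes\Q\cong H_i(LX)$ for $i\le r+2$. By filtered colimits, this holds for every simply connected $X$.

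If $\pi_1X$ is perfect, the $\Q$-completion $X\to X_\Q$ is a rational homology equivalence onto a simply connected space \cite[VII.3.2]{BK}. Completion preserves fibrations in which the fundamental group acts nilpotently on the homotopy of the fibre \cite[II.4.8]{BK}. Apply the previous paragraph to the fibration $F_\Q\to Y_\Q\to B_\Q$. By the five lemma, $LY/LF\to LB$ is a homology isomorphism in degrees $\le r+2$. The statement follows.\qed

Let $\g\subset\vv$ be the Lie algebra over $\Q$ of polynomial vector fields with rational coefficients.

\begin{lem}\label{xi}
There is an $r$-cycle $\xi=(\xi_1,\ldots,\xi_k)$ of $\tilde L\g$ such that $\langle\omega,\xi_1\rangle\ne0$.
\end{lem}

\pf The Vey monomials and $1$ span a DG subalgebra with zero differential and trivial product, quasi-isomorphic to $C^*(W_q)$. Dualizing its inclusion, and using that the homology of $\g_\R$ has weight zero, we get a quasi-isomorphism of coalgebras $\Lambda^*\g_\R\to H_*(\g_\R)$. The target has zero reduced coproduct, so its complex $L$ has zero horizontal differential. Therefore every class of $H_r(\g_\R)$ is the first component of a cycle of $L\g_\R=L\g\otimes\R$. It follows that $\omega$ is non-zero on some rational cycle. Multiplying its $j$-th component by $D^{j-1}$ gives $\xi$.\qed

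\section{Rapid families and summation}\label{sumsec}

\subsection{Tempered sets}

A {\it tempered set} is a countable set $S$ with a weight $|s|\ge1$ such that $\#\{s:|s|\le R\}$ grows at most polynomially in $R$. A morphism $\phi:S'\to S$ is a map such that $|s'|\le C|\phi(s')|^C$ for some $C$. A family $(x_s)_{s\in S}$ in a Fr\'echet space is called {\it null} if $x_s\to0$ as $|s|\to\infty$. It is called {\it rapid} if each of its seminorms is $O(|s|^{-N})$ for every $N$. Both notions are stable under pull-back. When $S$ is finite, every family is rapid.

\begin{lem}\label{scale}
For any rapid family there are integers $\lambda_s\ge1$ such that $1/\lambda_s$ is rapid, while each seminorm of the family is $O(\lambda_s^{-N})$ for every $N$.
\end{lem}

\pf Let $N(s)\to\infty$ so slowly that the first $N(s)$ seminorms of $x_s$ are at most $|s|^{-N(s)^2}$. Put $\lambda_s=\lceil|s|^{N(s)}\rceil$.\qed

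By a {\it sheaf} we mean a presheaf of abelian groups on tempered sets which takes finite disjoint unions to products. Sheaves form an abelian category, in which kernels and cokernels are computed objectwise. Any presheaf $\Phi$ has a sheafification $\Phi^+(S)=\varinjlim\prod_i\Phi(S_i)$, the limit being over finite partitions of $S$. This functor is exact, and $\Phi^+(\pt)=\Phi(\pt)$.

Give $S\times\N$ the weight $|s|+n$, and let $\sh$ be the pull-back along $(s,n)\mapsto(s,n+1)$. We call a sheaf $\Phi$ {\it summable} if $1-\sh$ is bijective on $\Phi(S\times\N)$ for every $S$.

\begin{exam}\emph{The sheaf $\mathcal S$ of rapid real functions is summable: the inverse of $1-\sh$ is given by the sums of the tails. The sheaf $\mathcal B$ of bounded real functions is not summable.}
\end{exam}

\subsection{Infinite chains}

Fix a tempered set $S$ and an exponent $c$. Let $M_S^c(S')$ be the group of integer matrices $(x_{s's})$ such that, for some constant $C$,
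\[ |x_{s's}|\le C|s|^c,\qquad\text{and}\qquad x_{s's}\ne0\ \Longrightarrow\ |s'|\le C|s|^C . \]
Let $P_S(S')\subset M^c_S(S')$ consist of the matrices with bounded entries and with a bounded number of non-zero entries in each row. Then $P_S$ is the sheafification of $\Z[\mathrm{Hom}(-,S)]$. Hence $\mathrm{Hom}(P_S,\Phi)=\Phi(S)$, and $P_S$ is projective.

A {\it tempered complex} is a bounded complex $P$ with terms $P_l=P_{S_l}$. Concretely, it is a chain complex with a tempered set of cells in each degree. The boundary of a cell is a sum of boundedly many cells with bounded coefficients, whose weights are at least a fixed power of its own weight. The same matrices define a complex $M\supset P$ with terms $M^{c_l}_{S_l}$. Here the top exponent is arbitrary, and each lower one is chosen large enough. The elements of $M(\pt)$ are infinite chains with polynomially growing coefficients.

\begin{prop}\label{sum}
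Let $E$ be a complex of sheaves with summable homology. In the derived category of sheaves, every morphism $P\to E$ extends uniquely to $M$.
\end{prop}

\pf It is enough to show that, for $\Phi=M^c_S/P_S$, every morphism $u$ from $\Phi$ to a shift of $E$ is zero. Write $\Phi^\N=\Phi(-\times\N)$. We construct $\kappa:\Phi\to\Phi^\N$ such that $\sh\,\kappa=\kappa$, and such that $\kappa$ followed by restriction to $n=0$ is the identity.

List $S=\{s_1,s_2,\ldots\}$ by increasing weight, and put $\ell_i=\sum_{j\le i}\lceil|s_j|^c\rceil$. This is bounded by a polynomial in $|s_i|$. Let $\phi_i(n)$ be $1$ for $n\le\ell_{i-1}$, $0$ for $n\ge\ell_i$, and affine in between. Set
\[ \kappa(x)_{(s',n),s_i}=\lfloor\phi_i(n)\,x_{s's_i}\rfloor . \]
This is natural in $S'$, and it preserves both $M_S^c$ and $P_S$. For each $n$, at most one $\phi_i(n)$ lies strictly between $0$ and $1$, so $\kappa$ is additive modulo $P_S$. Passing from $n$ to $n+1$ changes at most one entry in each row, by a bounded amount. So $\kappa$ has the required properties.

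The functor $(-)^\N$ is exact, hence it acts on the derived category. We have $(1-\sh)\,u^\N\kappa=u^\N(1-\sh)\kappa=0$. By assumption, $1-\sh$ is a quasi-isomorphism of $E^\N$. Hence $u^\N\kappa=0$, and restriction to $n=0$ gives $u=0$.\qed

For instance, a cocycle $\varphi\in\mathcal S(S_l)$ extends to $M$ by the absolutely convergent sums $x\mapsto\sum_sx_{s's}\varphi(s)$.

\section{The obstructions to flatness}

For a tempered set $S$ we define three simplicial sets, all pointed by zero.

A $p$-simplex of $Y(S)$ is a collection $(f_s,A_s)_{s\in S}$ of formal families on $\Delta^p$, such that $f$ and each $A_i$ with $i\ge1$ are rapid, and $A_0$ is null. The simplicial subset $F(S)$ consists of the simplices for which $A_0$ is rapid too. A $p$-simplex of $B(S)$ is a null family $\alpha$ in $\Omega^1(\Delta^p;\vv)$ whose curvature $d\alpha+\frac12[\alpha,\alpha]$ is rapid, taken modulo rapid families.

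By (\ref{family}), the curvature of $A_0$ is $df\wedge A_1$. Hence $(f,A)\mapsto A_0$ defines a map $Y(S)\to B(S)$. Note that $B(\pt)$ is a point, while $F(\pt)$ consists of all formal families on simplices.

\begin{st}\label{fibration}
For every tempered set $S$:

(i) $Y(S)\to B(S)$ is a fibre bundle with fibre $F(S)$;

(ii) $F(S)$ is simply connected, and the sheaves $\pi_iF$ are summable;

(iii) $\pi_1B(S)$ is perfect, and it acts trivially on $\pi_*F(S)$.
\end{st}

The proof occupies the rest of this section. We often omit the index $s$.

\subsection{The bundle and its base}

Let $\alpha$ represent a $p$-simplex of $B(S)$. We may assume that each $\alpha_s$ has compact support in $\R^q$: cutting it off outside the ball of radius $|s|$ changes $\alpha$ by a rapid family. Parallel transport along the rays from a vertex then gives maps $g_s:\Delta^p\to\mathrm{Diff}(\R^q)$ such that $g\cdot\alpha$ vanishes in the radial direction. Both $g$ and $g^{-1}$ tend to the identity.

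A form in the radial gauge is the radial integral of its curvature, so $g\cdot\alpha$ is rapid. Gauge transformation by $g$ preserves (\ref{family}), and $g_*$ preserves rapid families. It therefore identifies $\Delta^p\times_{B(S)}Y(S)$ with $\Delta^p\times F(S)$. This proves (i).

Let $G_p$ consist of the families of smooth maps $\Delta^p\times\R^q\to\R^q$ which tend to the projection, modulo rapid differences. It is a group under fibrewise composition, since on any given ball almost all members of a family are embeddings. By the previous paragraph, $g\mapsto dg\circ g^{-1}$ identifies $B(S)$ with $G_\bullet/G_0$. The simplicial group $G_\bullet$ is contractible, because smooth functions extend from $\partial\Delta^p$ to $\Delta^p$ by a continuous linear operator. Hence $\pi_1B(S)\cong G_0$.

\begin{lem}\label{comm}
Every $\gamma\in G_0$ is a commutator $\phi T\phi^{-1}T^{-1}$, where $T_s$ is the translation by $\tau_se_1$ and $\tau$ is null.
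\end{lem}

\pf First fix $\tau,R>0$ and a single map $\gamma:\R^q\to\R^q$. Let $\chi$ be a smooth function equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$. Define
\[ \phi(x)=x+\chi\big((x_1+R)/\tau\big)\,(\gamma(x)-x)\qquad\text{for }x_1\le-R+\tau, \]
and extend $\phi$ by the rule $\phi(Tx)=\gamma(T\phi(x))$ for $x_1\ge-R$. The resulting map is smooth. It depends continuously on $\gamma$, and it is the identity when $\gamma$ is. For a family $\gamma_s\to\mathrm{id}$, we may thus let $\tau_s\to0$ and $R_s\to\infty$ so slowly that $\phi_s\to\mathrm{id}$. Then $\phi T=\gamma T\phi$ in $G_0$.\qed

So $\pi_1B(S)$ is perfect, and to prove (iii) it remains to consider translations.

\subsection{The fibre}

A rapid collection of formal families on a compact manifold $M$ defines a homotopy class of maps $M\to|F(S)|$, by means of a triangulation. Every homotopy class arises in this way, and so does every homotopy. Indeed, simplicial approximation gives families which are smooth on each simplex of a triangulation. One then pulls them back by a smooth map, homotopic to the identity, which preserves the simplices and sends a neighbourhood of each simplex into that simplex.

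In particular, the elements of $\pi_iF(S)$ are represented by {\it loops}: rapid collections of formal families on $\R^i$, supported in the open unit cube. Addition is juxtaposition in the first coordinate $y_1$.\medskip

{\it Simple connectivity.} A vertex $f$ is joined to zero by the path $(tf,0)$. Now let $(f,A)$ be rapid on the circle, with $A=\sum a_i(y)z^i\,dy$. Choose $\lambda$ as in Lemma \ref{scale}, and a function $\chi$ supported in $[-1,1]$ and equal to $1$ near $0$. Put
\[ \alpha(\zeta)=\sum_i a_i(y)\,(\zeta-f(y))^i\,\chi\big(\lambda_i(\zeta-f(y))\big)\,dy , \]
with numbers $\lambda_{i,s}\ge\lambda_s$ chosen as follows. For $i\ge1$ we want the $i$-th term to have $C^{i-1}$-norm at most $(2|s|)^{-i}$ over the ball of radius $i$ in $\R^q$. For fixed $i$, the choice $\lambda_{i,s}=\lambda_s$ makes the term rapid, so it achieves this for all but finitely many $s$. For the remaining $s$ we take $\lambda_{i,s}$ large enough.

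Then $\alpha$ is a rapid family, and its Taylor series at $\zeta=f$ is $A$. Each $\alpha(\zeta)$ is flat, since the base has dimension one. With $f_t=f+2t/\lambda$, the pair $(f_t,\alpha(f_t+z))$ is a rapid homotopy from $(f,A)$ to $(f_1,0)$. The latter is null-homotopic. Hence $F(S)$ is simply connected, and we need not distinguish free from based homotopies.\medskip

{\it Summability.} Let $w$ be a loop over $S\times\N$. Define $(\Sigma w)_{s,n}$ by placing $w_{s,n+m}$ in the slab $m\le u\le m+1$ for every $m\ge0$, and substituting $u=1/y_1-1$. On the $m$-th slab the substitution has derivatives polynomial in $m$, while $w_{s,n+m}$ is rapid in $|s|+n+m$. So $\Sigma w$ extends smoothly by zero across $y_1=0$, and it is rapid over $S\times\N$.

The same construction applies to homotopies. It therefore defines a map $\Sigma$ on $\pi_iF(S\times\N)$, which commutes with $\sh$. Sliding the slabs by one unit in $u$ shows that $\Sigma x=x+\sh\,\Sigma x$. Thus $1-\sh$ is surjective. If $\sh\,x=x$, then $x=\Sigma x-\Sigma\,\sh\,x=0$. This proves (ii).\medskip

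{\it The action of translations.} Let $w=(f,A)$ be a loop, and let $T$ be as in Lemma \ref{comm}. The formal family $(f,T^t\cdot A)$ on $S^i\times[0,1]$ maps to $Y(S)$, and it covers the loop of $B(S)$ given by $T$. So we have to show that $[T_*w]=[w]$ in $\pi_iF(S)$.

Choose $\lambda$ for $w$ as in Lemma \ref{scale}. Let $T'=T^{1/\lambda}$ and $w_m=(T'^m)_*w$. Juxtapose $w_0,\ldots,w_{\lambda-1}$ in $\lambda$ equal slabs, and call the result $V=(f_V,A_V)$. The derivatives only gain powers of $\lambda$, so $V$ is rapid. The pair
\[ \big(f_V,\ (T'^t)_*A_V+(\tau/\lambda)\,\partial_1\,dt\big) \]
is a formal family on $S^i\times[0,1]$. It is rapid, because $1/\lambda$ is. Hence $[V]=[T'_*V]$.

On the other hand, $w+T'_*V$ and $V+T_*w$ are both juxtapositions of $w_0,\ldots,w_\lambda$. Interpolating linearly between the positions of the slabs gives a homotopy between them, which again costs only powers of $\lambda$. Therefore $[w]+[V]=[V]+[T_*w]$. This proves (iii), and Theorem \ref{fibration}.\qed

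\section{Integration to almost flat cycles}

Integrating $\omega$ over $r$-simplices gives a cocycle on $Y(S)$ with values in $\mathcal B(S)$. Modulo $\mathcal S(S)$, it depends only on the image of the simplex in $B(S)$. We obtain compatible chain maps
\[ \omega:(LY)^+\rmap\mathcal B[r],\qquad\omega:(LB)^+\rmap(\mathcal B/\mathcal S)[r]. \]

\begin{st}\label{cycles}
There are a tempered complex $P$ in degrees $\le r+1$, a chain map $\chi:P\to(LB)^+$, and a cycle $U\in M_{r+1}(\pt)$, exhausted by finite partial sums $U_\nu$, with the following property. For every $\varphi\in\mathcal B(S_r)$ representing $\omega\circ\chi$,
\[ \lim_{\nu\to\infty}\varphi(\partial U_\nu)=\langle\omega,\xi_1\rangle . \]
\end{st}

The construction uses three integer parameters $a,K,n$. Throughout, $C$ denotes constants independent of all three, and $e(K)$ denotes exponents which depend on $K$ but {\it not on $a$ or $n$}. The constants in $O(\cdot)$ may depend on $a$, on $K$ and on a seminorm, but not on $n$.

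\subsection{Nilpotent models}

Let $R_p=\Q[t,u_1,\ldots,u_p]$. Define faces fixing $t$ as follows:
\begin{itemize}
\item $d_0$ sends $u_1$ to $nt-1$, and $u_l$ to $u_{l-1}$ for $l>1$;
\item $d_i$, for $0<i<p$, fixes $u_l$ for $l\le i$, and sends $u_l$ to $u_{l-1}$ for $l>i$;
\item $d_p$ sends $u_p$ to $0$, and fixes the other variables.
\end{itemize}
This is the bar construction computing $\mathrm{Tor}^{\Q[u]}(\Q[t],\Q)=\Q$, where $u$ acts on $\Q[t]$ by $nt-1$. So the evaluation $t\mapsto1/n$, $u_l\mapsto0$ is a weak equivalence $tR_\bullet\to\Q$. It induces a quasi-isomorphism from the total complex of $\tilde L(\g\otimes tR_\bullet)$ onto $\tilde L\g$.

Take $n=1$, and lift $\xi$ to a cycle $\tilde\xi$. The substitution $\psi(t)=t^2$, $\psi(u_l)=(1+t)u_l$ commutes with the faces and with the evaluation. Hence $\psi\tilde\xi-\tilde\xi=\partial\tilde\eta$ for some $\tilde\eta$. We may assume that these chains have no components in $\Lambda^0$. Fix a finite dimensional $V\subset\g$ and an integer $b$ such that they only involve vectors of $V$ and polynomials of degree $\le b$.

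For general $a$ and $n$, the substitution
\[ t\mapsto(nt)^a,\qquad u_l\mapsto\big(1+nt+\ldots+(nt)^{a-1}\big)u_l \]
turns $\tilde\xi$ and $\tilde\eta$ into chains $\xi_{a,n}$ and $\eta_{a,n}$ for the faces with parameter $n$. The chain $\xi_{a,n}$ is a cycle which evaluates to $\xi$, and
\begin{equation}\label{double}
\xi_{2a,n}-\xi_{a,n}=\partial\eta_{a,n}.
\end{equation}
The coefficients of both chains are polynomials in $n$ without constant term, of degree $\le Ca$.

Let $V_i$ be spanned by the brackets of at most $i$ elements of $V$. Inside $\g\otimes R_p/(t^{aK})$ consider
\[ \n_p=\bigoplus_{a\le m<aK}V_{\lfloor m/a\rfloor}\otimes t^m\,\Q[u_1,\ldots,u_p]_{\le b\lfloor m/a\rfloor}. \]
This is a finite dimensional nilpotent Lie algebra of class $<K$, independent of $n$. The faces induce homomorphisms $\n_p\to\n_{p-1}$ of norm $O(n^{bK})$. We take $K>b$, and view $\xi_{a,n}$ and $\eta_{a,n}$ as chains of the $\n_p^j$.

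The evaluation defines linear maps $\ev:\n_p\to\g$, of norm $O(n^{-a})$. They fail to respect brackets and faces only because of the truncation. So
\begin{equation}\label{defect}
\ev[x,y]-[\ev\,x,\ev\,y]=O(n^{-aK})|x||y|,\qquad\ev(d_ix)-\ev\,x=O(n^{bK-aK})|x| .
\end{equation}

Let $\Gamma_p\subset\n_p$ consist of the elements whose coefficients are all multiples of a fixed integer $N_K$. We choose $N_K$ divisible by $N_{K-1}$, and by the denominators of the Campbell--Hausdorff series up to order $K$. Then $\Gamma_p$ is both a Lie ring and a lattice in the nilpotent Lie group of $\n_p$, and the faces preserve these lattices. We call this collection of data the model $(a,K,n)$.

There are two kinds of homomorphisms between models, both preserving lattices and faces.

(A) The map $t\mapsto mt$ goes from $(a,K,n)$ to $(a,K,mn)$. It has norm $O(m^{aK})$, commutes with $\ev$, and sends $\xi_{a,n}$ to $\xi_{a,mn}$.

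(B) For $K'\ge K$, inclusion followed by truncation goes from $(2a,K',n)$ to $(a,K,n)$. It does not depend on $n$, and it commutes with $\ev$ up to $O(n^{-aK})$.

\subsection{Comparing group chains and Lie algebra chains}

Points $x_0,\ldots,x_l$ of a simply connected nilpotent Lie group span a {\it straight simplex}. Its point with barycentric coordinates $(t_i)$ is the unique solution $x$ of $\sum t_i\log(x^{-1}x_i)=0$; compare \cite{BuK}. Solving along the lower central series expresses $\log x$ as a universal Lie polynomial in the $\log x_i$, with coefficients in $\Q[t_0,\ldots,t_l]$. The construction commutes with faces, left translations and homomorphisms.

For a lattice $\Gamma$, integration of left invariant forms over straight simplices gives a natural chain map $I:C_*(\Gamma)\to\Lambda^*\n$ on the bar complex. Its values have bounded denominators in each degree. By Nomizu's theorem \cite{No}, it is an isomorphism in rational homology.

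Let $\mathcal C$ and $\mathcal D$ be the total complexes of the groups $C_l(\Gamma_p^j)$ and $\Lambda^l(\n_p^j)$, placed in degree $l+p-j+1$. Their differentials are formed from those of $\tilde L$ and the faces $d_i$. Let $\mathcal K$ be the cone of $I:\mathcal C\to\mathcal D$, so that
\[ \mathcal K_i=\mathcal C_{i-1}\oplus\mathcal D_i,\qquad\partial(c,\beta)=(-\partial c,\ Ic+\partial\beta). \]
Only degrees $\le r+2$ will occur, and these involve finitely many triples $(l,p,j)$. We fix a common denominator for the values of $I$ in this range. We call $(c,\beta)$ {\it integral} if $\beta$ has this denominator with respect to the lattices. The {\it mass} of a chain is the sum of the absolute values of its coefficients. Its {\it height} is the largest norm of an edge $\log(x_i^{-1}x_{i'})$ of its simplices.

\begin{lem}\label{fill}
There is an integer $N=N(a,K)\ge1$ with the following property. If $x\in\mathcal K$ is an integral cycle of degree $\le r+1$, of mass $\mu$ and of height $\le\rho$, where $\rho\ge n$, then $Nx=\partial y$ for an integral chain $y$ of mass $O(\mu\rho^{e(K)})$ and height $O(\rho^{e(K)})$.
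\end{lem}

\pf Consider first a cycle $(c,\beta)$ in the cone of $I$ for a single lattice $\Gamma$. A straight simplex of height $\le\rho$ has Lipschitz constant $O(\rho^K)$ for a left invariant metric. Iterated barycentric subdivision cuts it into $O(\rho^{e(K)})$ simplices of diameter $\le1$. The exponent depends only on $K$ and on the dimension of the simplex, and not on the dimension of the group.

Choose a $\Gamma$-equivariant retraction of the group onto $\Gamma$, not necessarily continuous, which moves points by a bounded distance. Applied to vertices, it gives a chain map from the singular chains of the nilmanifold to $C_*(\Gamma)$, left inverse to straightening. We apply it to the standard homotopy between the identity and the iterated subdivision. This gives $c=c_0+\partial c_1$, where $c_0$ has height $O(1)$, and $c_0$, $c_1$ and $Ic_1$ satisfy the bounds of the lemma.

Thus, modulo a boundary, $(c,\beta)$ lies in a fixed finitely generated free abelian group of cycles. By Nomizu's theorem, a fixed multiple of each element of a basis of that group is a boundary. Choosing fillings for the basis proves the lemma for one lattice.

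In general, filter $\mathcal K$ by the horizontal degree $p-j$. The top component of $x$ is a cycle of the kind just treated. Fill a multiple of it, subtract the total boundary of the filling, and repeat. There are at most $C$ steps, and the horizontal differential only involves homomorphisms of norm $O(n^{bK})$.\qed

\subsection{The infinite chain}

{\it Proof of Theorem \ref{cycles}.} Put $a_i=2^i$. Let $K_i\to\infty$ be non-decreasing, and so slow that all the exponents $e(K_{i+1})$ below are at most $a_i/10$. We begin with $i$ large enough for this to hold.

We pass through a sequence of {\it stages} $\nu=0,1,\ldots$, each of which is a model $(a_i,K_i,n)$ with $n=m!$. At each step either $m$ or $i$ increases by one, and both tend to infinity. We keep $m$ so large in terms of $i$ that the following hold. The integer $n$ is divisible by all the integers needed below for the indices $i-1$, $i$ and $i+1$. It exceeds the corresponding constants in $O(\cdot)$, for the first $i$ seminorms. It also exceeds the norm of the map (A) to the next stage, acting on chains. The {\it weight} of the stage is $w=n^{a_i}$. The weights increase strictly, and each is bounded by a fixed power of the preceding one.\medskip

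{\it Cycles and homologies.} Since the coefficients of $\xi_{a,n}$ are multiples of $n$, the cycle $(0,\xi_{a,n})$ is divisible by any integer prescribed in advance. So Lemma \ref{fill} gives, at each stage, a pair $(c_\nu,\beta_\nu)$ with
\begin{equation}\label{rep}
\partial c_\nu=0,\qquad Ic_\nu+\partial\beta_\nu=\xi_{a,n},
\end{equation}
of mass $\le w^C$ and height $\le n^{e(K)}$. We may also assume that its images in the neighbouring models are $N$ times integral chains, for the integers $N$ of those models.

Two consecutive stages are related by a homomorphism (A) or (B). Map both pairs to its target. In case (A), their difference is a cycle of $\mathcal K$. In case (B), the same holds after correcting it by $(0,\eta_{a,n})$, because of (\ref{double}). This cycle is divisible by $N$, so Lemma \ref{fill} gives a chain $v_\nu\in\mathcal C$ in the target model with
\[ \partial v_\nu=c_{\nu+1}-c_\nu . \]
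It again has mass $\le w^C$ and height $\le n^{e(K)}$.\medskip

{\it The complex.} Let $\mathcal C^\nu$ be spanned by the simplices of $c_\nu$, and by all simplices obtained from them by iterating the terms of the differential. Define $\mathcal C'^\nu$ in the target model in the same way, starting from $v_\nu$ and the images of $\mathcal C^\nu$ and $\mathcal C^{\nu+1}$. These complexes have at most $w^C$ cells, of height $\le n^{e(K)}$. We give their cells the weight of stage $\nu$.

Let $P$ be the cone of the map $\bigoplus_\nu\mathcal C^\nu\to\bigoplus_\nu\mathcal C'^\nu$ which sends a cell of $\mathcal C^\nu$ to its image in $\mathcal C'^\nu$ minus its image in $\mathcal C'^{\nu-1}$. The second term is absent for $\nu=0$. This is a tempered complex. Put
\[ U_\nu=\sum_{\mu\le\nu}(c_\mu,v_\mu). \]
Then $\partial U_\nu$ is the image of $c_{\nu+1}$ in $\mathcal C'^\nu$. Hence the infinite sum $U$ is a cycle of $M(\pt)$, for a suitable top exponent.\medskip

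{\it The connections.} Let $\sigma$ be a cell of $\mathcal C'^\nu$ in the bar complex of $\Gamma_0^j$. Pull back the Maurer--Cartan form to the straight simplex and apply $\ev$. This gives a $j$-tuple $\alpha_\sigma$ of $\vv$-valued forms. It is $O(n^{e(K)-a})$, and by (\ref{defect}) its curvature is $O(n^{e(K)-aK})$. By our choices, the first $i$ seminorms of these two quantities are at most $w^{-1/2}$ and $w^{1-K}$. So the $\alpha_\sigma$ form a null family with rapid curvature, that is, a simplex of $B^j$.

Define $\chi(\sigma)=D^{1-j}\epsilon_j[\alpha_\sigma]$ on these cells. Put $\chi=0$ on the cells with $p>0$, and on the cone cells. The forms $\alpha_\sigma$ commute exactly with the faces of $\sigma$ and with the maps occurring in $\tilde L$. For a cell with $p=1$, the forms attached to $d_0\sigma$ and $d_1\sigma$ differ by a rapid family, by (\ref{defect}). The same holds for the two images of a cell of $\mathcal C^\nu$, by (A) and (B). The finitely many cells of $\mathcal C^0$ do not matter, since $(LB)^+$ vanishes on finite sets. Hence $\chi$ is a chain map.\medskip

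{\it The limit.} The chain $\partial U_\nu$ has mass $\le w^C$, and the weights of its cells tend to infinity. So rapid changes of $\varphi$ do not affect the limit. We may therefore take $\varphi(\sigma)=\int\alpha_\sigma^*\omega$ on the cells with $p=0$, $j=1$, and $\varphi=0$ on the others.

Up to a term which tends to zero, $\varphi(\partial U_\nu)$ is then the value of $\omega\circ\ev$ on the component $p=0$, $j=1$ of $Ic_{\nu+1}$. Use (\ref{rep}). The chain $\xi_{a,n}$ contributes $\langle\omega,\xi_1\rangle$. The relevant component of $\partial\beta_{\nu+1}$ is the sum of a Chevalley--Eilenberg boundary and a term in the image of $d_0-d_1$. Since $\omega$ is a cocycle, (\ref{defect}) bounds its contribution by $w^{C-K}$, which tends to zero.\qed

\section{Applications to characteristic classes}

We now put the previous sections together.\medskip

{\it Proof of Theorem \ref{main}.} Let $E$ be the kernel of the surjection $(LY)^+\to(LB)^+$. By Theorem \ref{fibration} and Lemma \ref{Lie},
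\[ H_i(E)=\pi_iF\otimes\Q\qquad(i\le r), \]
and these sheaves are summable. Let $E_{\le r}$ be the quotient complex which has the same homology in degrees $\le r$, and none above. The cocycle $\omega$ restricts to a chain map $E\to\mathcal S[r]$, which factors through $E_{\le r}$.

Take $P$, $\chi$ and $U$ from Theorem \ref{cycles}. The terms of $P$ are projective, so $\chi$ lifts to a degree preserving map $\tilde\chi:P\to(LY)^+$. Its failure to be a chain map,
\[ o=\partial\tilde\chi-\tilde\chi\partial, \]
defines a chain map $P\to E_{\le r}[1]$. By Proposition \ref{sum}, it extends to a morphism $\bar o:M\to E_{\le r}[1]$ in the derived category. Evaluating at the point, we obtain a class
\[ x=\bar o(U)\in H_r(E(\pt))=\pi_rF(\pt)\otimes\Q . \]

To compute $\omega(x)$, put $\varphi=\omega\tilde\chi\in\mathcal B(S_r)$. Then $\omega o=-\varphi\partial$ is a rapid function on $S_{r+1}$. Both $\omega\bar o$ and the summation of this function are extensions of $\omega o$ to $M$. Since $\mathcal S$ is summable, they agree, by the uniqueness in Proposition \ref{sum}. Therefore
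\[ \omega(x)=-\sum_sU_s\,\varphi(\partial s)=-\lim_\nu\varphi(\partial U_\nu)=-\langle\omega,\xi_1\rangle\ne0 . \]
A non-zero multiple of $x$ is represented by a loop, i.e.\ by a compactly supported formal family on $\R^r$. By Lemma \ref{Lie}, the integral of $\omega$ over it is the same multiple of $\omega(x)$.\qed

\begin{cor}\label{indep}
Let $q\ge2$. No non-trivial linear combination of the Vey classes
\[ h_Ic_J\in H^r(W_q),\qquad|J|<q,\quad q\notin I, \]
vanishes on all formal foliations of codimension $q$ of the sphere $S^r$. The same holds with $S^r$ replaced by any closed oriented $r$-manifold.
\end{cor}

\pf Restriction to $W_{q-1}$ sends these monomials to distinct elements of the Vey basis of $W_{q-1}$. So Theorem \ref{main} applies to any non-trivial combination. A compactly supported form on $\R^r$ can be placed in a ball of any $r$-manifold.\qed

A Vey class of $W_q$ is called {\it rigid} when $i_1+|J|>q+1$. These are the ones which extend to $W_{q+1}$, and they are constant under smooth deformations \cite{He1}.

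\begin{cor}
The non-residual rigid Vey classes which do not contain $h_q$ are linearly independent on formal foliations of codimension $q$. Moreover, the extensions to $W_{q+1}$ of all the rigid Vey classes of $W_q$, residual or not, are linearly independent on formal foliations of codimension $q+1$.
\end{cor}

\pf These are special cases of Corollary \ref{indep}, in codimensions $q$ and $q+1$.\qed

\begin{exam}\emph{In codimension $4$, Corollary \ref{indep} applies to $h_2c_3$, $h_3c_3$ and $h_2h_3c_3$, on spheres of dimensions $9$, $11$ and $14$. The second class is rigid. In codimension $q\ge3$, the classes with $i_1=2$ and $|J|=q-1$ alone give
\[ 2^{q-3}\big(p(q-1)-p(q-2)\big) \]
independent classes, where $p$ is the partition function. Among them are the classes $h_2h_3\cdots h_{q-1}c_J$, of degree $q^2-2$. They contain the odd generators $h_3,h_5,\ldots$, which correspond to the Borel classes of flat bundles and cannot be produced by changing the framing.}
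\end{exam}

\begin{rmk}\label{limits}{\bf (what remains open)}
\emph{For a formal family $(f,A)$ on $M$, the form $A_0$ is flat along the regular level sets of $f$. It therefore defines a genuine foliation of codimension $q+1$ on $\{df\ne0\}\times\R^q$. The infinite sums of Section 3, however, give $f$ a complicated critical set, along which we only know equation (\ref{family}). The corollaries would hold for framed Haefliger structures if every formal family on a sphere were rationally homologous to such a structure. We do not know whether this is true.}

\emph{The extra variable $z$ is needed because the small families are moved in a direction on which the almost flat connections do not depend. A cycle which detects a residual class, or a class containing $h_q$, uses all the transverse directions. Our method says nothing about these classes.}
\end{rmk}

\begin{thebibliography}{99}
\bibitem{Ba} D. Baker, On a class of foliations and the evaluation of their characteristic classes, Comment. Math. Helv. 53 (1978).
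\bibitem{BR} I. N. Bernshtein and B. I. Rozenfeld, Homogeneous spaces of infinite-dimensional Lie algebras and characteristic classes of foliations, Russian Math. Surveys 28 (1973).
\bibitem{BH} R. Bott and A. Haefliger, On characteristic classes of $\Gamma$-foliations, Bull. Amer. Math. Soc. 78 (1972), 1039--1044.
\bibitem{BK} A. K. Bousfield and D. M. Kan, Homotopy limits, completions and localizations, Lecture Notes in Math. 304, Springer, 1972.
\bibitem{BuK} P. Buser and H. Karcher, Gromov's almost flat manifolds, Ast\'erisque 81 (1981).
\bibitem{Cr} M. Crainic, Differentiable and algebroid cohomology, Van Est isomorphisms, and characteristic classes, Comment. Math. Helv. 78 (2003).
\bibitem{F1} D. B. Fuks, Non-trivialit\'e des classes caract\'eristiques de $\mathfrak g$-structures. Applications aux classes caract\'eristiques de feuilletages, C. R. Acad. Sci. Paris 284 (1977).
\bibitem{F2} D. B. Fuks, Cohomology of infinite-dimensional Lie algebras, Consultants Bureau, 1986.
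\bibitem{Go} C. Godbillon, Cohomologies d'alg\`ebres de Lie de champs de vecteurs formels, S\'eminaire Bourbaki 421 (1972/73).
\bibitem{Ha} A. Haefliger, Differentiable cohomology, in: Differential Topology (Varenna, 1976).
\bibitem{He1} J. Heitsch, Deformations of secondary characteristic classes, Topology 12 (1973).
\bibitem{He2} J. Heitsch, Independent variation of secondary classes, Ann. of Math. 108 (1978).
\bibitem{Hu1} S. Hurder, Dual homotopy invariants of $G$-foliations, Topology 20 (1981).
\bibitem{Hu2} S. Hurder, Classifying foliations, arXiv:0804.1240.
\bibitem{Hu3} S. Hurder, Rigid secondary characteristic classes, arXiv:2403.09371.
\bibitem{KT} F. Kamber and P. Tondeur, On the linear independence of certain cohomology classes of $B\Gamma_q$, Adv. in Math. Suppl. Stud. 5 (1979).
\bibitem{Lo} J.-L. Loday, Cyclic homology, Springer, 1992.
\bibitem{Ma} J. Mather, Commutators of diffeomorphisms I, II, Comment. Math. Helv. 49 (1974) and 50 (1975).
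\bibitem{No} K. Nomizu, On the cohomology of compact homogeneous spaces of nilpotent Lie groups, Ann. of Math. 59 (1954).
\bibitem{RC} J. E. Rodr\'iguez Camargo, Notes on solid geometry, arXiv:2603.03012.
\bibitem{SS} M. Schlessinger and J. Stasheff, The Lie algebra structure of tangent cohomology and deformation theory, J. Pure Appl. Algebra 38 (1985).
\bibitem{SW} D. Sinha and B. Walter, Lie coalgebras and rational homotopy theory, I: Graph coalgebras, arXiv:math/0610437.
\end{thebibliography}

\end{document}
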